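# Analyticity of the Density of States for Electric Fields in Random Composite Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the magnitude of the local electric field in planar composites is studied without any expansion in volume fraction or contrast. In lattices of cylinders this density of states has band edges and divergent van Hove singularities. It is proved that in a broad class of random arrays it is real analytic at every positive field strength. Its Mellin transform decays exponentially, and no faster rate holds throughout the class. The result applies, at any finite contrast, to equilibrium hard disks at any fugacity, to random sequential addition at any finite time, and to overlapping disks. It also applies to a square array with an arbitrarily small concentration of suitable defects. No rate of decay of correlations is assumed.

PACS number(s): 05.40.-a, 61.43.-j, 77.84.Lf

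---

Breakdown and nonlinear response in a composite depend on the whole distribution of the local field. This distribution has been computed numerically for lattice [1] and continuum [2] models, and perturbatively at weak contrast [3]. Cule and Torquato [4] treated it as a density of states. They found it exactly for the Hashin–Shtrikman construction and identified analogs of van Hove singularities [5]. From calculations on a square array and on a sample of 20 disks, they argued that growing disorder broadens these singularities until they vanish. Other work has examined the singularities in periodic porous solids [6], Gaussian approximations [7], and the high-field tail [8], while stochastic homogenization has supplied strong moment bounds [9,10]. To our knowledge, it has not been shown that the distribution in a random array even has a density. Randomness alone is not enough, since a Hashin–Shtrikman assemblage can be random and still have the singular distribution of Ref. [4].

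In this Letter we prove that the density of states of the standard random arrays of cylinders is real analytic. It therefore has no $\delta$-peaks, band edges, or singularities in derivatives of any order. The underlying mechanism, smoothing by many remote scatterers, goes back to Holtsmark [11], and Chulaevsky [12] used it for random Schrödinger operators. In those problems the scatterers contribute additively and independently. Here the scattering is multiple and the positions may be strongly correlated. We control these effects with quasiconformal maps, following their use for planar composites by Alessandrini and Nesi [13]. We also use a flow in the space of disorder variables, a device familiar from Wegner estimates and Malliavin calculus [14]. After setting out the basic equations we treat periodic arrays briefly, and then state and prove the result for random ones.

Let a planar composite consist of finitely many isotropic phases, whose interfaces form a closed set of zero area. We choose units in which the matrix has dielectric constant 1, and we suppose that $1/K\le\epsilon\le K$. The potential obeys

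$$\nabla\cdot(\epsilon\nabla u)=0,\qquad \mathbf E=-\nabla u. \tag{1}$$

The medium is assumed ergodic and statistically invariant under all translations, or under a lattice of translations. Almost every realization then has solutions $u_{\mathbf e}$, linear in the vector $\mathbf e$, such that

$$(\nabla u_{\mathbf e})(R\mathbf x)\rightharpoonup\mathbf e,\qquad(\epsilon\nabla u_{\mathbf e})(R\mathbf x)\rightharpoonup\epsilon_*\mathbf e \tag{2}$$

weakly in $L^2_{\rm loc}$ as $R\to\infty$. Here $\epsilon_*$ is the positive definite effective tensor [15]. The physical potential $u$ has $\mathbf e=-\mathbf E_0\neq0$. If $I^{(\mu)}$ is the indicator of phase $\mu$, the density of states is $g=\sum_\mu g_\mu$, where

$$g_\mu(E)=\big\langle I^{(\mu)}(\mathbf x)\,\delta(E-|\mathbf E(\mathbf x)|)\big\rangle . \tag{3}$$

In the lattice case $\mathbf x$ is also averaged over a cell. By the ergodic theorem this is the volume average used in Ref. [4]. At this stage $g_\mu$ is only a measure.

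We need several deterministic facts. Write $\|\cdot\|_X$ for the $L^2$ norm on $X$, omitting $X$ for the whole plane, and say that $w$ has finite energy if $\|\nabla w\|<\infty$. Until stated otherwise, $C$ and $c$ denote positive constants that depend only on $K$. For square integrable $\mathbf h$, the equation $-\nabla\cdot\epsilon\nabla w=\nabla\cdot\mathbf h$ has a finite-energy solution, unique up to a constant. It satisfies the energy estimate $\|\nabla w\|\le K\|\mathbf h\|$.

A solution $u$ of (1) has a stream function $\psi$, whose gradient is $\epsilon\nabla u$ turned through a right angle. The map $F=u+i\psi$ has Jacobian $\epsilon|\nabla u|^2$ and is $K$-quasiregular. By Stoilow's theorem [16], $F=\varphi\circ F_0$, where $\varphi$ is holomorphic and $F_0$ is a $K$-quasiconformal homeomorphism of the plane with $F_0(0)=0$. Suppose that $u$ obeys (2) with $\mathbf e\ne0$. By the interior Hölder estimate, $[F(R\mathbf x)-F(0)]/R$ converges locally uniformly to a linear map with determinant $\mathbf e\cdot\epsilon_*\mathbf e>0$. Hence $F$ tends to infinity and winds once along large circles. So $\varphi$ is linear and $F$ is one-to-one. In particular, $\nabla u\ne0$ away from the interfaces.

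It follows that (2) determines the field. If $Z$ is the difference of the maps of two solutions with the same $\mathbf e$, then $F_{\mathbf e'}+Z$ is one-to-one for every $\mathbf e'\ne0$. For $\mathbf x\ne\mathbf x'$, the linear map $\mathbf e'\mapsto F_{\mathbf e'}(\mathbf x)-F_{\mathbf e'}(\mathbf x')$ is injective and therefore onto. Thus $Z(\mathbf x)\neq Z(\mathbf x')$ is impossible. Consequently, when $\epsilon$ is altered in a bounded set, the new potential is $u$ plus a finite-energy correction, since such a correction leaves the limits (2) unchanged.

Now let $\epsilon$ be constant near the origin. The dipole potential $G_\xi$ solves (1) off the origin and has finite energy away from it. Near the origin it differs from $\xi\cdot\mathbf x/[2\pi\epsilon(0)|\mathbf x|^2]$ by a harmonic function. It carries no net flux, so its stream function is single valued. For $\xi\ne0$ the associated map again factors as $\varphi\circ F_0$, with $\varphi$ holomorphic off the origin. The map tends to infinity at the origin with winding number $-1$, and finite energy excludes positive powers from the Laurent series of $\varphi$. It therefore has the form $\mathrm{const}+\mathrm{const}/F_0$, and is also one-to-one.

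Astala's area distortion theorem [16] states that for a disk $D$ and a measurable set $X\subset D$, the ratio $|F_0(X)|/|F_0(D)|$ lies between $c(|X|/|D|)^K$ and $C(|X|/|D|)^{1/K}$. Let $\mathcal A$ be the annulus $R<|\mathbf x|<4R$. By quasisymmetry [16], $|F_0|$ varies by a bounded factor on $\mathcal A$. Hence, for $v=u$ or $v=G_\xi$, and for $D$ equal to $\mathcal A$ or to a disk inside $\mathcal A$,

$$c\left(\frac{|X|}{|D|}\right)^{K}\le\frac{\|\nabla v\|_X^2}{\|\nabla v\|_D^2}\le C\left(\frac{|X|}{|D|}\right)^{1/K},\qquad X\subset D. \tag{4}$$

Finally, let $-\nabla\cdot\epsilon\nabla w=\nabla\cdot\mathbf h$, with $\mathbf h$ vanishing near the origin. Take a cutoff $\eta$ equal to 1 near the origin and on the support of $\mathbf h$. Green's identity gives, for any constants $w_0$ and $G_0$,

$$\xi\cdot\nabla w(0)=-\int\mathbf h\cdot\nabla G_\xi+\int\epsilon\nabla\eta\cdot\big[(w-w_0)\nabla G_\xi-(G_\xi-G_0)\nabla w\big].$$

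Let $\eta$ fall from 1 to 0 across $\mathcal A$, and let $w_0,G_0$ be the means over $\mathcal A$. By Poincaré's inequality, the last integral is at most $C\|\nabla w\|_{\mathcal A}\|\nabla G_\xi\|_{\mathcal A}$. Taking $w=u$ gives

$$|\xi\cdot\nabla u(0)|\le C\|\nabla u\|_{\mathcal A}\|\nabla G_\xi\|_{\mathcal A}. \tag{5}$$

Taking $w$ of finite energy and letting $R\to\infty$ gives

$$\xi\cdot\nabla w(0)=-\int\mathbf h\cdot\nabla G_\xi . \tag{6}$$

For comparison with the random case, we first place identical nontouching cylinders, with $\epsilon_2\ne1$, on any Bravais lattice. The field is bounded, so $g$ has a band edge. In the matrix, $F'=\partial_xu-i\partial_yu$ is holomorphic, doubly periodic, nowhere zero, and even about each cylinder center. It is not constant, because a linear potential would continue into the cylinders and violate flux continuity. Its derivative vanishes at the three half periods, all of which lie in the matrix. Near each one, $\ln F'=\mathrm{const}+z^p$ in a conformal coordinate $z$, with $p\ge2$. Substituting $z^p=s+it$ shows that the density of $s=\ln(E/E_c)$ is at least a multiple of $\int_0^{t_1}(s^2+t^2)^{-1/2}dt$ for some $t_1>0$. Here $E_c$ is the field strength at the half period. Thus $g$ diverges at least logarithmically at $E_c$, at every volume fraction and contrast. This is the usual saddle-point mechanism [5,6].

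We now turn to random arrays. Take a *core*, by which we mean any arrangement of the phases within a disk of radius $b$, and embed it in an infinite matrix. A uniform gradient $\mathbf p$ produces the potential $\mathbf p\cdot\mathbf x+w_{\mathbf p}$, where $w_{\mathbf p}$ has finite energy. The polarizability is the symmetric matrix defined by $P\mathbf p=\int(\epsilon-1)(\mathbf p+\nabla w_{\mathbf p})$. Let $\Delta\ge0$ be the difference of its eigenvalues.

Fix $\ell\ge8b$ and a square lattice of sites $\mathbf y_j$ with spacing $4\ell$. Let $D_j$ be the disk of radius $\ell$ about $\mathbf y_j$, and let the core of $j$ be the concentric disk of radius $b$. We assume that for each site there is an event, "$j$ is a *rotor*," with three properties.

(i) If $j$ is a rotor, then $D_j$ is pure matrix outside the core, and $\Delta\ge C_0b^3/\ell$. The constant $C_0$ depends only on $K$ and is fixed below.

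(ii) For each angle $\theta$, some probability-preserving transformation of the ensemble turns the core of $j$ through $\theta$ whenever $j$ is a rotor. It makes no other change in $\epsilon$ and preserves the set of rotors.

(iii) Given the status of all other sites, $j$ is a rotor with probability at least $q>0$.

Our main result is the following. *Under (i)–(iii) there are constants $C$ and $\lambda>0$, depending only on $K$, $\ell/b$ and $q$, such that for every phase and every real $k$,*

$$\left|\int_0^\infty E^{ik}g_\mu(E)\,dE\right|\le Ce^{-\lambda|k|}. \tag{7}$$

*Hence $g_\mu$ is a function, and it extends holomorphically to the sector $|\arg E|<\lambda$.*

The second assertion follows from the first by Fourier inversion in $\ln E$. For any phase of positive volume fraction, $g_\mu$ then has only isolated zeros in $(0,\infty)$, so its support is the whole half line.

The hypotheses are easy to check for cylinders of radius $a$ and dielectric constant $\epsilon_2\neq1$. Put $\beta=(\epsilon_2-1)/(\epsilon_2+1)$. One cylinder has polarizability $2\pi\beta a^2$. At distance $s$ it changes the field by the fraction $\pm\beta a^2/s^2$, in the directions parallel and transverse to the applied field. A pair at separation $s$ therefore has eigenvalues

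$$4\pi\beta a^2\big[1\pm\beta a^2/s^2+O(a^4/s^4)\big].$$

So for large $s_0>2a$, $\Delta$ is bounded below on $s_0\le s\le2s_0$. Set $b=2s_0+a$, and take $\ell$ large enough for (i). Call $j$ a rotor if the disk of radius $2\ell$ about $\mathbf y_j$ contains exactly two centers, both within $2s_0$ of $\mathbf y_j$, with separation in $[s_0,2s_0]$. The transformation in (ii) rotates these two centers.

For *overlapping disks* with Poisson centers, (ii) and (iii) are immediate. For *random sequential addition* run to any finite time, we apply the same definition to the attempted centers. Both attempts succeed, and they affect no other attempt. For *equilibrium hard disks*, take any translation-invariant ergodic Gibbs state, at any fugacity. Given the centers outside the disk of radius $2\ell$, those inside form a Poisson process conditioned on nonoverlap. On the rotor event this constraint holds automatically. The rotation thus preserves probability, and the conditional probability of the event is at least its Poisson probability.

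A fourth example is a *square array with defects*. Take $\ell$ to be a multiple of the period, and group the unit cells into squares of side $4\ell$. Independently, with probability $q$, empty each square and place at its center a pair with separation $s_0$ and uniformly random orientation. The density of states is unbounded at $q=0$, but it is analytic for every $q>0$.

The proof of (7) starts from an estimate for functions of many angles $\theta=(\theta_1,\dots,\theta_n)$. Write $\langle\cdot\rangle_\theta$ for the uniform average over real angles. Let

$$Y(\theta)=Y_0+\frac1n\sum_{j=1}^nf_j(\theta_j)+\rho(\theta), \tag{8}$$

where each term is $2\pi$-periodic, takes values in $\mathbb R^2$ for real angles, and is holomorphic for $\max_j|\mathrm{Im}\,\theta_j|<1$. Suppose that in this strip

$$|Y_0|\le A,\qquad|f_j|\le T,\qquad|\rho|\le\frac{\kappa}{32T},\qquad\text{and}\qquad\frac1n\sum_j\langle f_j'f_j'^{\top}\rangle_\theta\ge\kappa, \tag{9}$$

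the last being a matrix inequality with $\kappa>0$. Let $\Phi$ be measurable, with $|\Phi|\le1$ and $\Phi(e^tY)=e^{ikt}\Phi(Y)$ for real $t$. We claim that

$$|\langle\Phi(Y)\rangle_\theta|\le7e^{-c_0n}\qquad\text{whenever }|k|\ge C_1n, \tag{10}$$

where $c_0\in(0,1]$ and $C_1$ depend only on $A$, $T$ and $\kappa$.

To see this, introduce the $2\times2$ matrices

$$\Gamma_0=\frac1n\sum_jf_j'f_j'^{\top},\qquad\Gamma=\sum_j(\partial_jY)f_j'^{\top}.$$

Distances between angle vectors are measured in the maximum norm. For $|\mathrm{Im}\,\theta_j|\le1/2$, Cauchy's estimate gives $|f_j'|\le2T$ and $|f_j''|\le8T$. So $\Gamma_0$ has Lipschitz constant $32T^2$. Applied to a unit vector, $\Gamma-\Gamma_0$ is a derivative of $\rho$ in a direction of maximum norm at most $2T$. Cauchy's estimate then gives $\|\Gamma-\Gamma_0\|\le\kappa/8$.

Let $\Omega$ and $\Omega'$ be the sets of real angles where $\Gamma_0\ge\kappa/2$ and $\Gamma_0\ge3\kappa/4$, respectively. Hoeffding's inequality [17], applied to the three entries of $\Gamma_0$, shows that the complement of $\Omega'$ has measure at most $6e^{-c_0n}$. Put $\sigma=\min\{1/4,\kappa/(512T^2)\}$. At complex points within $2\sigma$ of $\Omega$ we have $\|\Gamma^{-1}\|\le4/\kappa$. There the vector field

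$$V_j=f_j'(\theta_j)\cdot\Gamma^{-1}Y$$

is holomorphic and satisfies $\sum_jV_j\partial_jY=Y$. Its components are bounded by a constant $v_0$ that depends only on $A,T,\kappa$.

Starting in $\Omega$, the flow $\tau_t$ of $V$ exists for complex $|t|<t_0=\sigma/v_0$ and moves points by less than $\sigma$. It multiplies $Y$ by exactly $e^t$. Along the flow, Cauchy's estimate gives $|\mathrm{div}\,V|\le n/t_0$, so the Jacobian $J_t$ obeys $|J_t|\le e^n$. Thus

$$\Lambda(t)=\langle1_\Omega\,\Phi(Y)J_t\rangle_\theta$$

is holomorphic and bounded by $e^n$ for $|t|<t_0$. For real $t$, the flow $\tau_{-t}$ changes $\Gamma_0$ by at most $\kappa/16$, so $\tau_t(\Omega)\supset\Omega'$. Changing variables by $\tau_t$ yields

$$\big|e^{-ikt}\langle\Phi(Y)\rangle_\theta-\Lambda(t)\big|\le6e^{-c_0n}. \tag{11}$$

Now let $|k|\ge\pi e^2n/t_0$, and take the $n$th finite difference at $t=0$ with step $\pi/|k|$. All the points involved lie in $[0,t_0/2]$, where $|\Lambda^{(n)}|\le n!\,(2/t_0)^ne^n$. The factor $e^{-ikt}$ alternates in sign, so its difference has modulus $2^n$. Dividing by $2^n$ gives

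$$|\langle\Phi(Y)\rangle_\theta|\le6e^{-c_0n}+\left(\frac{\pi en}{|k|t_0}\right)^n\le7e^{-c_0n},$$

which proves (10).

Next we show that turning rotors changes the field in the manner of (8). Fix a realization, and put the origin at the observation point. Let $S$ be a finite set of rotors with $D_j\subset\mathcal A$, at mutual distances at least $L\ge4\ell$, and write $D_S=\bigcup_{j\in S}D_j$. Turn each core through an angle $\theta_j$.

The turn can be undone by a twist of coordinates, as in the field rotator of Ref. [18]. For $b<r<\ell$, shift the polar angle about $\mathbf y_j$ by $\theta_j\ln(\ell/r)/\ln(\ell/b)$, and rotate the core rigidly. The pulled-back potential $v$ solves $\nabla\cdot(\epsilon+\sum_jB_j)\nabla v=0$. Here $B_j$ is supported in $b<r<\ell$, and in the polar frame

$$B_j=\begin{pmatrix}0&\omega_j\\ \omega_j&\omega_j^2\end{pmatrix},\qquad\omega_j=\frac{\theta_j}{\ln(\ell/b)}.$$

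For $|\mathrm{Im}\,\theta_j|<1$ and $|\mathrm{Re}\,\theta_j|<2\pi$, the real part of $1+B_j$ has determinant $1-(\mathrm{Im}\,\omega_j)^2\ge3/4$ and bounded positive trace. By the Lax–Milgram theorem, $\nabla(v-u)$ is holomorphic in the angles and $\|\nabla(v-u)\|\le C\|\nabla u\|_{D_S}$. The field at the origin is periodic for real angles, so it continues periodically to the whole strip.

Write $v=u+\sum_jw_j$, where $w_j$ has finite energy and $-\nabla\cdot\epsilon\nabla w_j=\nabla\cdot B_j\nabla v$. Put $\tilde w_j=\sum_{l\ne j}w_l$. Let $\mathcal T_j$ take a field $\mathbf h$ on $D_j$ to $B_j(\mathbf h+\nabla w)$, where $w$ is the finite-energy solution of $-\nabla\cdot(\epsilon+B_j)\nabla w=\nabla\cdot B_j\mathbf h$. This operator has norm at most $C$ and depends on no angle but $\theta_j$. Moreover $B_j\nabla v=\mathcal T_j\nabla(u+\tilde w_j)$. By (6), the change in $\xi\cdot\nabla u(0)$ is

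$$-\sum_j\int\nabla G_\xi\cdot\mathcal T_j\nabla(u+\tilde w_j).$$

The $j$th term containing $u$ equals $\xi\cdot\mathbf d_j(\theta_j)$, where $\mathbf d_j$ is the change in $\nabla u(0)$ caused by turning rotor $j$ alone. Throughout the strip,

$$|\xi\cdot\mathbf d_j|\le C\|\nabla u\|_{D_j}\|\nabla G_\xi\|_{D_j}. \tag{12}$$

The function $\tilde w_j$ solves (1) in the disk $\tilde D_j$ of radius $L/2$ about $\mathbf y_j$. The interior Hölder estimate gives $\|\nabla\tilde w_j\|_{D_j}\le C(\ell/L)^\gamma\|\nabla\tilde w_j\|_{\tilde D_j}$, with $\gamma=\gamma(K)>0$. Since the disks $\tilde D_j$ are disjoint,

$$\sum_j\|\nabla\tilde w_j\|_{\tilde D_j}^2\le2\|\nabla(v-u)\|^2+2\sum_j\|\nabla w_j\|^2\le C\|\nabla u\|_{D_S}^2.$$

The total change in $\nabla u(0)$ is therefore $\sum_j\mathbf d_j(\theta_j)+\mathcal R(\theta)$, where

$$|\xi\cdot\mathcal R|\le C(\ell/L)^\gamma\|\nabla u\|_{D_S}\|\nabla G_\xi\|_{D_S}. \tag{13}$$

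This bound includes all orders of multiple scattering.

We also need a lower bound that matches (12). Erase the core of $j$. Let $u^0$ and $G^0$ be the potential and the dipole potential in the resulting medium, with gradients $\mathbf p$ and $\mathbf p'$ at $\mathbf y_j$. Their complex maps are holomorphic and one-to-one in $D_j$. Koebe's distortion theorem gives $|\nabla u^0-\mathbf p|\le C|\mathbf p|r/\ell$ for $r\le\ell/2$. Together with the energy estimate and (4), this yields

$$\|\nabla u\|_{D_j}\le C\|\nabla u^0\|_{D_j}\le C\ell|\mathbf p|.$$

The same statements hold for $G_\xi$, $G^0$ and $\mathbf p'$.

Restore the core, turned through a real angle $\theta$, and call the medium $\epsilon^\theta$ and the potential $u^\theta$. Let $w_{\mathbf p}$ and $P_\theta$ refer to the turned core in an infinite matrix. Then $\|\nabla w_{\mathbf p}\|\le Cb|\mathbf p|$. Since $w_{\mathbf p}$ is harmonic outside the core, the norm of its gradient outside $D_j$ is at most $Cb^2|\mathbf p|/\ell$. The difference $w=u^\theta-u^0-w_{\mathbf p}$ satisfies $-\nabla\cdot\epsilon^\theta\nabla w=\nabla\cdot\mathbf h$, where

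$$\mathbf h=(\epsilon^\theta-1)\big[1_{r<b}(\nabla u^0-\mathbf p)+1_{r>\ell}\nabla w_{\mathbf p}\big].$$

Hence $\|\nabla w\|\le Cb^2|\mathbf p|/\ell$. Applying (6) in the erased medium, we find

$$\xi\cdot\nabla(u^\theta-u^0)(0)=-\int_{r<b}(\epsilon^\theta-1)\nabla G^0\cdot\nabla u^\theta=-\mathbf p'\cdot P_\theta\mathbf p+O\!\left(\frac{b^3}{\ell}|\mathbf p||\mathbf p'|\right).$$

As $\theta$ varies, $\mathbf p'\cdot P_\theta\mathbf p$ sweeps an interval of length $\Delta|\mathbf p||\mathbf p'|$, whatever the directions of $\mathbf p$ and $\mathbf p'$. We fix $C_0$ in (i) as one plus twice the constant in the error term. The oscillation of $\xi\cdot\mathbf d_j$ is then at least $b^3|\mathbf p||\mathbf p'|/\ell$, and so

$$\langle(\xi\cdot\mathbf d_j')^2\rangle_\theta^{1/2}\ge c\,(b/\ell)^3\|\nabla u\|_{D_j}\|\nabla G_\xi\|_{D_j}. \tag{14}$$

It remains to choose the rotors. From now on, constants may also depend on $\ell/b$ and $q$. Let $m$ and $n$ be perfect squares, and set $L=4\ell\sqrt m$ and $R=2L\sqrt n$. Inside $\mathcal A$, take a square of side $R$ made of lattice cells centered on sites. Divide it into $n$ squares of side $2L$, and keep the lower left quarter of each. This gives $n$ blocks of $m$ sites, with different blocks at least $L$ apart. In all there are $N=nm=R^2/(64\ell^2)$ sites.

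The quadratic form $\xi\mapsto\|\nabla u\|_{\mathcal A}^2\|\nabla G_\xi\|_{\mathcal A}^2$ is positive definite. Choose a matrix $M$ such that the form equals $|\zeta|^2$ at $\xi=M\zeta$. We keep $M$ at its value for the unturned medium. Define

$$U_j=\sqrt N\,\frac{\|\nabla u\|_{D_j}}{\|\nabla u\|_{\mathcal A}},\qquad Q_j(\zeta)=\sqrt N\,\|\nabla u\|_{\mathcal A}\|\nabla G_{M\zeta}\|_{D_j},$$

$$W_j=U_j^2+Q_j(\hat{\mathbf x})^2+Q_j(\hat{\mathbf y})^2 .$$

Then $\sum_jW_j\le3N$. Let $S$ contain one site from each block, and turn those of its sites that are rotors. Let $Y(\theta)$ be $mM^\top$ times the resulting gradient at the origin. Put $f_j=NM^\top\mathbf d_j$ for rotors, and $f_j=0$ otherwise. By (5), (12) and (13), $Y$ has the form (8), with

$$|Y_0|\le Cm,\qquad|f_j|\le CW_j,\qquad|\rho|\le C_2\Big(\frac\ell L\Big)^{\gamma}\frac1n\sum_{j\in S}W_j. \tag{15}$$

By (iii) and Hoeffding's inequality, at least $qN/2$ of the $N$ sites are rotors, except with probability $e^{-q^2N/2}$. Assume that this holds. Call a rotor *tame* if $W_j\le24/q$. At most $qN/8$ sites violate this bound, and tame rotors have $|f_j|\le T$ for a constant $T$.

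The disks of any $qN/8$ or more sites cover a fixed fraction of $\mathcal A$. The lower bound in (4) therefore gives a constant $c_1>0$ such that fewer than $qN/8$ sites have $U_j<c_1$. Likewise, for each unit vector $\zeta$, fewer than $qN/8$ sites have $Q_j(\zeta)<c_1$. This leaves at least $qN/8$ tame rotors with both $U_j\ge c_1$ and $Q_j(\zeta)\ge c_1$. By (14),

$$\frac1N\sum_{j\ \rm tame}\langle f_j'f_j'^\top\rangle_\theta\ge2\kappa. \tag{16}$$

The constants $\kappa>0$, $T$ and $C_2$ are independent of $m$ and $n$. We may therefore fix $m$ so large that $5C_2(\ell/L)^\gamma\le\kappa/(32T)$.

Now draw $S$ at random, taking one site uniformly from each block, independently of the other blocks and of the medium. We claim that, except with probability $Ce^{-cn}$,

$$\frac1n\sum_{j\in S,\ j\ \rm tame}\langle f_j'f_j'^\top\rangle_\theta\ge\kappa,\qquad\sum_{j\in S}W_j\le5n. \tag{17}$$

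The first sum consists of independent bounded matrices, and its mean is the left side of (16). Hoeffding's inequality applies to its entries. For the second sum, note that at most $3N/T_1$ sites have $W_j>T_1$. By the upper bound in (4), their $W_j$ add up to at most $CNT_1^{-1/K}$. This is at most $n$ once $T_1$ is large, depending on $m$. The remaining sampled terms are independent, are bounded by $T_1$, and have total mean at most $3n$. Hoeffding's inequality bounds their sum by $4n$, except with probability $e^{-2n/T_1^2}$. This proves (17).

We can now complete the argument. By (ii), turning the rotors of any fixed $S$ through any fixed angles preserves the ensemble. It also leaves the phase at the origin unchanged. Averaging over the angles and over $S$ gives

$$\big\langle I^{(\mu)}(0)|\mathbf E(0)|^{ik}\big\rangle=\big\langle I^{(\mu)}(0)\,\langle\Phi(Y)\rangle_\theta\big\rangle,\qquad\Phi(Y)=\big|(mM^\top)^{-1}Y\big|^{ik}.$$

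When (17) holds, fix the angles of the sampled rotors that are not tame, and absorb their terms into $Y_0$. Those sites then enter (8) with $f_j=0$. By (15) and (17), all the conditions (9) hold with a constant $A$. So (10) bounds the inner average by $7e^{-c_0n}$ when $|k|\ge C_1n$. The exceptional events contribute at most $Ce^{-cn}$. For large $|k|$, take $n$ to be the largest perfect square not exceeding $|k|/C_1$. All the constants are independent of the observation point, so (7) follows.

The exponential form of (7) cannot be improved in general. Take the square array with defects, which is built from independent cells. The large-scale Lipschitz estimate [9] shows that the $L^2$ norm of $\nabla u$ over a bounded region has a finite exponential moment. The interfaces are smooth and uniformly separated, so this norm controls the field pointwise in the interior of the region [19]. Hence $\int_t^\infty g\,dE\le Ce^{-ct}$ for some constants $C,c>0$.

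Suppose that (7) held with some $\lambda>\pi$. Then

$$\chi(s)=\int_s^{s+1}e^tg(e^t)\,dt$$

would be bounded and holomorphic for $|\mathrm{Im}\,s|\le\pi$, with $|\chi(s)|\le C\exp(-ce^s)$ for real $s$. As a function of $z=e^s$ it would be bounded in the upper half plane, with $\int_0^\infty(1+z^2)^{-1}\ln|\chi|\,dz=-\infty$. Such a function vanishes identically [20], which contradicts $\int g=1$. Thus $\lambda\le\pi$ in this model, and superexponential decay is impossible.

In summary, the density of states for the field is analytic in the standard random arrays of cylinders, at every finite contrast. The disappearance of van Hove singularities proposed in Ref. [4] is complete in these models, and an arbitrarily low concentration of defects can bring it about. The exponential rate has a simple origin: about $R^2$ rotors at distance $R$ each change the field by about $R^{-2}$, which damps Mellin frequencies $k\sim R^2$ by a factor $e^{-cR^2}$.

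The value of $\lambda$ given by the proof is very small, since it relies on rare cavities, and it does not estimate the observed widths of the peaks. The argument does not cover saturated packings, purely discrete disorder, or small displacements of a lattice. It uses two dimensions through univalence and the bound (4). Substitutes for these would be the first step toward the same result for dispersions of spheres and for elastic fields.
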